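\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\dist}{{\mathrm{dist}}}

\begin{document}
\title{An Ax-Sen-Tate theorem for norms over arbitrary $p$-adic valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be any complete non-archimedean extension of $\bQ_p$, with completed algebraic closure $C$. We show that every Galois-invariant norm on $C^n$ descends to $K$ up to a factor $n^{O(\log\log n)}$, uniformly in $K$. Iterating Ax's lemma gives a factor exponential in $n$, while a factor of order $n$ is unavoidable. We pass to a Kummer tower, prove a Dwork-Robba estimate that does not depend on the number of variables, and deduce an integral decompletion theorem with no smallness hypothesis. As applications, we bound the Galois-fixed locus in the building of $\GL_n$ and the torsion in the first Galois cohomology of lattices.
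\end{abstract}

\tableofcontents

\section{Introduction}\label{Sec-Introduction}
Let $K$ be a complete non-archimedean extension of $\bQ_p$, let $C$ be the completion of an algebraic closure $\overline K$, and put $G_K=\Gal(\overline K/K)$. The theorem of Ax, Sen and Tate (\cite{Ax}, \cite{Sen}, \cite{Tate}) says that $C^{G_K}=K$. Ax derived it from an inequality which holds for every such $K$:
\begin{equation}\label{Equ-Ax}
  \dist(x,K)\leq p^{\frac{p}{(p-1)^2}}\sup_{\sigma\in G_K}|\sigma x-x|\qquad (x\in C).
\end{equation}
In geometric terms, a Galois-stable disc acquires a rational point once it is dilated by a universal factor. For finite extensions of $\bQ_p$, the best factor was found by Le Borgne \cite{LB}. It is natural to ask what happens in dimension $n$, where discs are replaced by lattices and their translates, or equivalently by norms.

This is the problem of wild Galois descent in the building of $\GL_n$, whose points are norms (cf. \cite{GI}). Rousseau showed that a wildly ramified Galois extension may fix points outside the building of the base field. For a finite extension, he bounded their distance to that building in terms of the ramification of the extension (cf. \cite[\S 5.2]{Rou}, and also \cite[2.6.1]{Tits}, \cite[\S 5]{RTW}). A bound that is independent of the extension follows by applying (\ref{Equ-Ax}) along a flag. It loses the factor $p^{(n-1)p/(p-1)^2}$, which is exponential in $n$, and we know of no better bound in the literature.

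In this paper, we reduce the loss to $n^{O(\log\log n)}$, with no assumption on the residue field or the value group of $K$. For $n\geq 2$, put
\begin{equation}\label{Equ-constant}
  c(n)=2\ell\ln\ell+5\ell+4,\qquad\text{where }\ \ell=\lceil\log_pn\rceil.
\end{equation}
Our main result is the following.

\begin{thm}[Theorem \ref{AST for norms} and Example \ref{lower bound}]\label{main theorem}
  Let $V$ be a $K$-vector space of dimension $n\geq 2$ and let $N$ be a $G_K$-invariant norm on $V_C=V\otimes_KC$.
  \begin{enumerate}
    \item For every non-zero $K$-linear form $\varphi$ on $V$, we have
    \[
      \inf_{x\in V,\ \varphi(x)=1}N(x)\ \leq\ p^{c(n)}\inf_{x\in V_C,\ \varphi(x)=1}N(x).
    \]
    \item Let $N_K$ be the base change to $C$ of the restriction of $N$ to $V$. Then
    \[
      N\leq N_K\leq p^{c(n)}N.
    \]
    \item Already for $K=\bQ_p$, both assertions fail for some $N$ if $c(n)$ is replaced by a number smaller than $\lfloor\log_pn\rfloor$.
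  \end{enumerate}
\end{thm}

So the growth of the best uniform exponent is determined up to a factor $O(\log\log n)$. We do not know whether this last factor can be removed (cf. Remark \ref{gap}).

For the distance $\sup_{x\neq0}|\log_p(N(x)/N'(x))|$ between norms, item (2) shows that every $G_K$-fixed point of the extended building of $\GL_n$ over $C$ is at distance at most $c(n)/2$ from the building over $K$. Here are some further consequences.

\begin{cor}[Corollary \ref{consequences}]
  \begin{enumerate}
    \item Let $n\geq1$, let $\Lambda\subset C^n$ be a $G_K$-stable lattice and let $a\in C$ satisfy $|a|>p^{c(n+1)}$. If a translate $x+\Lambda$ is $G_K$-stable, then $x+a\Lambda$ meets $K^n$. The torsion subgroup of $\rH^1(G_K,\Lambda)$ is killed by every such $a$ that lies in $K$ after inversion, that is, by $a^{-1}$ whenever $a\in K$.
    \item Let $n\geq2$ and let $u_1,\dots,u_n\in\overline K$ be orthonormal over $K$. Then for all $c_1,\dots,c_n\in C$,
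    \[
      \max_{\sigma\in G_K}\Big|\sum_{i=1}^nc_i\sigma(u_i)\Big|\geq p^{-c(n)}\max_i|c_i|.
    \]
  \end{enumerate}
\end{cor}

Following Tate \cite{Tate} and Hyodo \cite{Hyo}, we descend through a perfectoid Kummer tower $K\subset K_1\subset K_2\subset\cdots$ obtained by extracting $p$-power roots of $d$ elements; see also \cite{He} for normalised traces along such towers over general valued fields. A suitable tower exists after an extension of $K$ that does not make the problem easier. The number $d$ is not under control, so all estimates have to be independent of it. In particular, we cannot treat the variables one at a time.

The main ingredient is Proposition \ref{Dwork-Robba}. It is an analogue, for commuting difference operators, of the effective bounds of Dwork-Robba \cite{DR}, and it rests on the classical fact that the standard monomials for a monomial order are closed under division. It shows that passing from $K_j$ to $K_{j-1}$ costs at most $\frac{2}{j}\log_pn$ in the exponent. The estimate needs $K$ to contain the $p^j$-th roots of unity, and we can only afford to adjoin them for $j=O(\log n)$. So we also prove a decompletion theorem (Theorem \ref{decompletion}), which descends from $C$ to a layer of index $O(\log n)$ at bounded cost.

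\subsection{Notations}
All valuations have rank one and are normalised by $|p|=p^{-1}$. For a valued field $F$, we write $\calO_F$ for its valuation ring and $\frakm_F$ for the maximal ideal, and we denote residue classes by a bar. The residue field of $K$ is $\kappa$, and $\kappa^s$ is its separable closure in the residue field of $C$.

Fix a compatible system $(\zeta_{p^j})_{j\geq0}$ of primitive roots of unity, and write $\zeta^{a/p^j}=\zeta_{p^j}^a$ for $a\in\bZ$. For $j\geq1$, put
\[
  \pi_j=\zeta_{p^j}-1,\qquad r_j=\frac{1}{p^{j-1}(p-1)},
\]
so that $|\pi_j|=p^{-r_j}$.

Vector spaces are finite dimensional and norms are ultrametric. For a $K$-vector space $V$ and an extension $F$ of $K$, we put $V_F=V\otimes_KF$, and we extend linear forms to $V_F$ without changing their names. The group $G_K$ acts on $V_C$ through $C$. A norm $N$ on $V_C$ is {\bf invariant} if $N(\sigma x)=N(x)$ for all $\sigma\in G_K$ and $x\in V_C$. We put
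\[
  N_K(x)=\inf\Big\{\max_i|c_i|N(x_i)\ \Big|\ x=\sum_ic_ix_i,\ c_i\in C,\ x_i\in V\Big\}.
\]
For $0<\eta\leq1$, non-zero vectors $e_i$ are {\bf $\eta$-orthogonal} if $N(\sum a_ie_i)\geq\eta\max|a_i|N(e_i)$ for all scalars $a_i$. They are {\bf orthogonal} if this holds with $\eta=1$, and {\bf orthonormal} if in addition they have norm $1$. A {\bf lattice} in $V_C$ is an open bounded $\calO_C$-submodule. Galois cohomology is continuous cohomology.

\subsection{Organization}
Section \ref{Sec 2} introduces the Kummer towers, treats scalars, and provides the extension of the base field. Section \ref{Sec 3} contains the Dwork-Robba estimate and the descent by one layer. The decompletion theorem is proved in Section \ref{Sec 4}, and the main theorem and its consequences in Section \ref{Sec 5}. Two elementary lemmas are deferred to the appendix.

\section{Kummer towers}\label{Sec 2}

\subsection{Fields of Kummer type}
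\begin{dfn}\label{Kummer type}
  We say that $K$ is {\bf of Kummer type} if it is spherically complete, $|K^{\times}|=\bR_{>0}$, and $\kappa$ has a finite $p$-basis.
\end{dfn}

Assume that $K$ is of Kummer type. Choose $t_1,\dots,t_d\in\calO_K^{\times}$ lifting a $p$-basis of $\kappa$, together with compatible systems of their $p$-power roots. Put
\[
  K_j=K(t_1^{1/p^j},\dots,t_d^{1/p^j}),\qquad A_j=(p^{-j}\bZ\cap[0,1))^d.
\]
The residues of the monomials $t^{\alpha}=t_1^{\alpha_1}\cdots t_d^{\alpha_d}$ with $\alpha\in A_j$ form a basis of $\kappa^{1/p^j}$ over $\kappa$. So these monomials form an orthonormal basis of $K_j$ over $K$. The field $K_j$ is again of Kummer type, with parameters $t_i^{1/p^j}$. The {\bf level} $j(\alpha)$ of $\alpha$ is the least $j$ such that $\alpha\in A_j$. Let $K_{\infty}$ be the closure of $\bigcup_jK_j$ in $C$.

\begin{lem}\label{perfectoid}
  The field $K_{\infty}$ is perfectoid.
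\end{lem}
\begin{proof}
  We have to show that Frobenius is surjective on $\calO_{K_\infty}/p$. Since every $K_j$ is of Kummer type, it is enough to show that each $x\in\calO_K$ is a $p$-th power in $\calO_{K_1}/p$.

  Put $\rho=\inf_{y\in\calO_{K_1}}|x-y^p|$ and suppose that $\rho>|p|$. Since $(y-y')^p\equiv y^p-y'^p$ modulo $p$, the sets $\{y\in\calO_{K_1}\mid|x-y^p|\leq r\}$ for $r>\rho$ are nested non-empty balls. By spherical completeness, there is a $y=\sum_{\alpha\in A_1}a_{\alpha}t^{\alpha}\in\calO_{K_1}$ with $|x-y^p|=\rho$. The element
  \[
    z=x-\sum_{\alpha\in A_1}a_{\alpha}^pt^{p\alpha}
  \]
  lies in $K$ and is congruent to $x-y^p$ modulo $p$. So $|z|=\rho$. Choose $b\in K$ with $|b|^p=\rho$, and $w\in\calO_{K_1}$ whose residue is a $p$-th root of the residue of $z/b^p$. Then $|x-(y+bw)^p|<\rho$, which is a contradiction.
\end{proof}

\subsection{Approximation of scalars}
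We keep the assumption that $K$ is of Kummer type. In this subsection, $K$ is not required to contain any root of unity.

\begin{lem}\label{no cancellation}
  Let $y=\sum_{\alpha\in A_M}a_{\alpha}t^{\alpha}\in K_M$ with $a_\alpha\in K$. Then for every $\alpha\neq0$,
  \[
    |a_{\alpha}\pi_{j(\alpha)}|\leq\max_{\sigma\in G_K}|\sigma y-y|.
  \]
\end{lem}
\begin{proof}
  Put $\kappa^s_j=(\kappa^s)^{1/p^j}$. A $p$-basis of $\kappa$ is also one of $\kappa^s$, so the $\bar t^{\alpha}$ with $\alpha\in A_j$ form a basis of $\kappa_j^s$ over $\kappa^s$. Choose $\varpi_j\in K$ with $|\varpi_j|=|\pi_j|$, and let $\theta_j$ be the residue of $\pi_j/\varpi_j$. The Eisenstein equation of $\pi_j$ gives
  \[
    \pi_j^{p^{j-1}(p-1)}\in-p(1+\frakm_C).
  \]
  Hence $\theta_j^{p^{j-1}(p-1)}\in\kappa^{\times}$, and therefore $\theta_j\in(\kappa^s_{j-1})^\times$.

  We may assume that $y\notin K$ and, after scaling, that $\max_{\alpha\neq0}|a_{\alpha}\varpi_{j(\alpha)}|=1$. Let $b_{\alpha}\in\kappa$ be the residue of $a_{\alpha}\varpi_{j(\alpha)}$. Let $j$ be the largest level of an $\alpha\neq0$ with $b_{\alpha}\neq0$. Choose an index $i$ such that $p^j\alpha_i$ is prime to $p$ for at least one such $\alpha$ of level $j$.

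  As $[K_M:K]=p^{Md}$, some $\sigma\in G_K$ satisfies $\sigma(t^{\alpha})=\zeta^{\alpha_i}t^{\alpha}$ for all $\alpha\in A_M$. Since $(\zeta^{\alpha_i}-1)/\pi_{j(\alpha)}$ is congruent to the integer $p^{j(\alpha)}\alpha_i$ modulo $\frakm_C$, the residue of $\sigma y-y$ is
  \[
    \sum_{\alpha\neq0}b_{\alpha}\,(p^{j(\alpha)}\alpha_i)\,\theta_{j(\alpha)}\,\bar t^{\alpha}.
  \]
  The terms of level less than $j$ lie in $\kappa^s_{j-1}$. The terms of level $j$ add up to $\theta_j$ times a non-zero $\kappa$-linear combination of monomials of level $j$, and this does not lie in $\kappa^s_{j-1}$. So $|\sigma y-y|=1$.
\end{proof}

\begin{prop}\label{scalar case}
  For every $x\in C$ and $j\geq0$, we have
  \[
    \dist(x,K_j)\leq p^{r_{j+1}}\sup_{\sigma\in G_K}|\sigma x-x|.
  \]
\end{prop}
\begin{proof}
  Both sides are continuous in $x$, so we may assume that $x\in\overline K$. Fix $\Delta>\sup_{\sigma}|\sigma x-x|$, and let $F\subset C$ be a finite Galois extension of $K_{\infty}$ containing $x$.

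  We use almost purity for perfectoid fields in the form $\Tr_{F/K_{\infty}}(\frakm_F)=\frakm_{K_{\infty}}$ (cf. \cite[\S 6.6]{GR}). It applies by Lemma \ref{perfectoid}, and it provides $b\in F$ of trace $1$ with $|b|$ arbitrarily close to $1$. Since
  \[
    \Tr_{F/K_\infty}(bx)-x=\sum_{\sigma\in\Gal(F/K_{\infty})}\sigma(b)(\sigma x-x),
  \]
  we get $\dist(x,K_{\infty})<\Delta$.

  So there are $M\geq j$ and $y=\sum_{\alpha\in A_M}a_{\alpha}t^{\alpha}$ with $|x-y|\leq\Delta$. Then $|\sigma y-y|\leq\Delta$ for all $\sigma\in G_K$. By Lemma \ref{no cancellation}, we have $|a_{\alpha}|\leq p^{r_{j+1}}\Delta$ whenever $j(\alpha)>j$. Thus $\sum_{\alpha\in A_j}a_{\alpha}t^{\alpha}$ is within $p^{r_{j+1}}\Delta$ of $x$.
\end{proof}

\subsection{Extension of the base field}
Now let $K$ be arbitrary. A spherical completion of $K$ may contain better approximations to a given algebraic element than $K$ does. The next proposition avoids this by first passing to an ultrapower.

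\begin{prop}\label{base change}
  Let $L/K$ be a finite extension. Let $\varphi:V\to K$ and $\psi_1,\dots,\psi_J:V\to L$ be $K$-linear maps, and let $\mu>0$. Suppose that
  \begin{equation}\label{Equ-inequality}
    \mu|\varphi(x)|\leq\max_i|\psi_i(x)|
  \end{equation}
  for all $x\in V$. Then there are a valued extension $K'$ of $K$ of Kummer type and a $K$-embedding $L\to\overline{K'}$ such that (\ref{Equ-inequality}) holds for all $x\in V_{K'}$.
\end{prop}
\begin{proof}
  We enlarge $K$ in three steps.

  \emph{Step 1.} Fix a non-principal ultrafilter $\mathcal U$ on $\bN$. For a valued field $F$, let $F^*$ be the ring of bounded sequences $(x_m)$ in $F$ modulo those with $\lim_{\mathcal U}|x_m|=0$. It is a complete valued field for the absolute value $\lim_{\mathcal U}|x_m|$. Coordinates with respect to a $K$-basis of $L$ are bounded linear forms, so such a basis spans $L^*$ over $K^*$.

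  For each $m$, choose a $(1-\frac{1}{m+2})$-orthogonal $K$-basis of $L$ whose members have absolute values in $[p^{-1},1]$ (Lemma \ref{bases} (1)). The resulting $[L:K]$ sequences are orthogonal in $L^*$, so they form an orthogonal basis over $K^*$. Taking limits along $\mathcal U$ shows that (\ref{Equ-inequality}) holds on $V_{K^*}$. So we may assume that $L$ has an orthogonal basis over $K$.

  \emph{Step 2.} Adjoin to $K$ and to $L$ variables $X_r$ for all $r\in\bR_{>0}$, take the Gauss valuation with $|X_r|=r$, and complete. The orthogonality of our basis and the inequality (\ref{Equ-inequality}) extend to polynomials in the $X_r$ coefficient by coefficient. They then extend to the completed fraction field by homogeneity and continuity. After scaling the basis, we may assume that $|K^{\times}|=\bR_{>0}$ and that $L$ has an orthonormal basis $(u_a)$.

  \emph{Step 3.} Let $(t_i)_{i\in I}$ lift a $p$-basis of $\kappa$. The monomials $\bar t^{\alpha}$, with finitely many non-zero exponents $\alpha_i\in\bZ[\frac1p]\cap[0,1)$, form a basis of $\overline\kappa$ over $\kappa^s$. So there is a finite subset $I_0\subset I$ such that all $\bar u_a$ lie in $\kappa^s(\bar t_i^{1/p^{\infty}}\mid i\in I_0)$. This field is linearly disjoint over $\kappa$ from
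  \[
    \kappa'=\kappa(\bar t_i^{1/p^{\infty}}\mid i\notin I_0),
  \]
  and $(\bar t_i)_{i\in I_0}$ is a $p$-basis of $\kappa'$. The field $K(t_i^{1/p^{\infty}}\mid i\notin I_0)$ has residue field $\kappa'$. Let $K'$ be a maximal immediate extension of it. Such an extension exists and is spherically complete (cf. \cite{Kap}), so $K'$ is of Kummer type.

  The $\bar u_a$ are linearly independent over $\kappa'$. Hence the $u_a$ are orthonormal over $K'$. Write $\psi_i=\sum_a\psi_{i,a}u_a$ with $\psi_{i,a}\in V^{\vee}$. Then
  \[
    \max_i|\psi_i(x)|=\max_{i,a}|\psi_{i,a}(x)|\qquad(x\in V_{K'}).
  \]
  The $\calO_K$-module generated by the $\psi_{i,a}$ is free. If $(\chi_b)$ is a basis of it, then the last maximum equals $\max_b|\chi_b(x)|$. The validity of (\ref{Equ-inequality}) on $V$ means that $\varphi=\sum_ba_b\chi_b$ with $a_b\in K$ and $\mu|a_b|\leq1$. This implies (\ref{Equ-inequality}) on $V_{K'}$.
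\end{proof}

\section{A Dwork-Robba estimate in many variables}\label{Sec 3}
Throughout this section, $j\geq1$ is fixed and $K$ is a field of Kummer type containing $\zeta_{p^j}$. Then $K_j/K$ is abelian, and its Galois group is generated by the elements $\gamma_1,\dots,\gamma_d$ with $\gamma_i(t^{\alpha})=\zeta^{\alpha_i}t^{\alpha}$. For a $K$-vector space $V$, consider the commuting $K$-linear operators
\[
  D_i=\frac{\gamma_i-1}{\pi_j}:V_{K_j}\to V_{K_j}.
\]
For $s\in\bN^d$, we write $D^s=D_1^{s_1}\cdots D_d^{s_d}$ and $|s|=s_1+\dots+s_d$. We shall use the following three facts.
\begin{enumerate}
  \item[(a)] The operator $D_i$ acts on $t^{\alpha}V$ by the scalar $[a]:=(\zeta_{p^j}^a-1)/\pi_j\in\calO_K$, where $a=p^j\alpha_i$. So it is killed by the monic polynomial
  \[
    P(X)=\prod_{a=0}^{p^j-1}(X-[a])\in\calO_K[X].
  \]
  \item[(b)] For $b\in K_j$, we have $|D_ib|\leq|b|$, because the $t^{\alpha}$ are orthonormal.
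  \item[(c)] For $b\in K_j$ and $x\in V_{K_j}$, we have $D_i(bx)=D_i(b)x+\gamma_i(b)D_ix$.
\end{enumerate}

\begin{dfn}\label{degree bound}
  For $n\geq1$, let $h_j(n)$ be the maximum of $s_1+s_2+\cdots$ over all finite sequences of integers such that $0\leq s_i<p^j$ and $\prod_i(s_i+1)\leq n$.
\end{dfn}
The number $h_j(n)$ does not depend on $d$. It is estimated in Lemma \ref{numerics}; in particular, $h_j(n)\leq n-1$.

\begin{prop}\label{Dwork-Robba}
  Let $V$ have dimension $n\geq 1$ and let $N$ be an invariant norm on $V_C$. Then for every $Q\in\calO_K[X_1,\dots,X_d]$ and every $x\in V_{K_j}$,
  \[
    N(Q(D_1,\dots,D_d)x)\leq p^{r_jh_j(n)}N(x).
  \]
\end{prop}
\begin{proof}
  Write $\calO=\calO_{K_j}$ and $\frakm=\frakm_{K_j}$, and put
  \[
    M=\sum_{s\in\bN^d}\calO\cdot D^sx\subset V_{K_j}.
  \]
  By (a), $M$ is finitely generated. Being torsion free over a valuation ring, it is free of rank at most $n$. By (b) and (c), both $M$ and $\frakm M$ are stable under every $D_i$.

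  Let $\prec$ be the graded lexicographic order on $\bN^d$. Let $S$ be the set of $s\in\bN^d$ for which the relation
  \begin{equation}\label{Equ-relation}
    D^sx\in\frakm M+\sum_{s'\prec s}\calO\cdot D^{s'}x
  \end{equation}
  fails. By construction, the classes of the $D^sx$ with $s\in S$ form a basis of $M/\frakm M$. So $S$ has at most $n$ elements, and by Nakayama's lemma these vectors generate $M$.

  Let $\delta_i\in\bN^d$ be the $i$-th unit vector. Suppose that $s\notin S$, and apply $D_i$ to (\ref{Equ-relation}). By (b) and (c), a term $bD^{s'}x$ with $b\in\calO$ is sent into $\calO D^{s'}x+\calO D^{s'+\delta_i}x$. Both $s'$ and $s'+\delta_i$ precede $s+\delta_i$. Hence $s+\delta_i\notin S$. Moreover, $p^j\delta_i\notin S$ by (a).

  It follows that if $s\in S$, then $s_i<p^j$ for all $i$ and $S$ contains the whole box $\prod_i\{0,\dots,s_i\}$. So $\prod_i(s_i+1)\leq n$, and therefore $|s|\leq h_j(n)$. Since the $\gamma_i$ are isometries for $N$, we obtain
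  \[
    N(D^sx)\leq p^{r_j|s|}N(x)\leq p^{r_jh_j(n)}N(x)\qquad(s\in S).
  \]
  These vectors generate $M$, so the same bound holds on all of $M$. Finally, $Q(D_1,\dots,D_d)x$ belongs to $M$.
\end{proof}

Let $E_j:V_{K_j}\to V_{K_{j-1}}$ be the normalised trace. It is the identity on $t^{\alpha}V$ for $\alpha\in A_{j-1}$ and is zero on $t^\alpha V$ for $\alpha\in A_j\setminus A_{j-1}$.

\begin{cor}\label{one layer}
  In the situation of Proposition \ref{Dwork-Robba}, we have $N(E_jx)\leq p^{r_jh_j(n)}N(x)$ for all $x\in V_{K_j}$.
\end{cor}
\begin{proof}
  Write $P=P_0P_1$, where $P_0$ collects the factors $X-[a]$ with $p\mid a$. Since $[a]\equiv a$ modulo $\frakm_K$, the resultant of $P_0$ and $P_1$ is a unit. So there is an $e\in\calO_K[X]$ congruent to $1$ modulo $P_0$ and to $0$ modulo $P_1$. Then $E_j=e(D_1)\cdots e(D_d)$, and Proposition \ref{Dwork-Robba} applies.
\end{proof}

\section{An integral decompletion theorem for invariant norms}\label{Sec 4}
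Throughout this section, $1\leq k\leq m$ are integers and $K$ is a field of Kummer type containing $\zeta_{p^m}$.

\begin{dfn}
  A norm on $V_C$ is {\bf split over $K_k$} if it has an orthonormal basis contained in $V_{K_k}$.
\end{dfn}

We are going to prove the following theorem.

\begin{thm}\label{decompletion}
  Let $V$ have dimension $n\geq1$, let $N$ be an invariant norm on $V_C$, and let
  \[
    b>(n-1)r_{m-k+1}+\binom n2r_k.
  \]
  Then there is an invariant norm $N'$, split over $K_k$, such that $N'\leq N\leq p^bN'$.
\end{thm}

\subsection{Almost invariant vectors}
We first treat a vector that is almost invariant for a norm which is already split. The proof inverts $\xi\gamma-1$, for a root of unity $\xi$, by a geometric series. This is the usual device for small representations (cf. \cite{Fal}, \cite[\S 4.2]{Wang}). Here Proposition \ref{Dwork-Robba} takes the place of smallness.

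\begin{lem}\label{almost invariant}
  Let $W$ be a $K$-vector space of dimension $q\geq1$, and let $N$ be an invariant norm on $W_C$ which is split over $K_k$. Then for every $x\in W_C$,
  \[
    \inf_{z\in W_{K_k}}N(x-z)\leq p^{r_{m-k+1}+qr_k}\sup_{\sigma\in G_K}N(\sigma x-x).
  \]
\end{lem}
\begin{proof}
  Fix $\Delta>p^{r_{m-k+1}}\sup_{\sigma}N(\sigma x-x)$ and an orthonormal basis in $W_{K_k}$. This basis is fixed by $G_{K_k}$. Apply Proposition \ref{scalar case}, over the field $K_k$ and with $j=m-k$, to each coordinate of $x$. We get $y\in W_{K_m}$ with $N(x-y)\leq\Delta$. Since $N$ is invariant, $N(\sigma y-y)\leq\Delta$ for all $\sigma\in G_K$.

  The monomials $t^{\beta}$ with $\beta\in p^{-k}A_{m-k}$ form an orthonormal basis of $K_m$ over $K_k$. So we can write $y=\sum_{\beta}t^{\beta}y_{\beta}$ with $y_{\beta}\in W_{K_k}$, and the norm of any such sum is the maximum of the norms of its terms. Let $\gamma_i\in\Gal(K_m/K)$ be as in Section \ref{Sec 3}. Then
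  \[
    \gamma_iy-y=\sum_{\beta}t^{\beta}(\zeta^{\beta_i}\gamma_i-1)y_{\beta}.
  \]
  Hence $N((\zeta^{\beta_i}\gamma_i-1)y_{\beta})\leq\Delta$ for all $i$ and $\beta$.

  Let $\beta\neq0$ and choose $i$ with $\beta_i\neq0$. The root of unity $\xi=\zeta^{\beta_i}\in K$ has order greater than $p^k$, so $|\xi-1|>|\pi_k|$. Put $D_i=(\gamma_i-1)/\pi_k$. On $W_{K_k}$, we have
  \[
    \xi\gamma_i-1=(\xi-1)(1+uD_i),\qquad u=\frac{\xi\pi_k}{\xi-1}\in\frakm_K.
  \]
  By Proposition \ref{Dwork-Robba}, every power of $D_i$ has operator norm at most $p^{(q-1)r_k}$ on $W_{K_k}$. So $\sum_{a\geq0}(-uD_i)^a$ converges to an inverse of $1+uD_i$ satisfying the same bound. It follows that
  \[
    N(y_{\beta})\leq|\xi-1|^{-1}p^{(q-1)r_k}\Delta\leq p^{qr_k}\Delta.
  \]
  Thus $y_0\in W_{K_k}$ satisfies $N(x-y_0)\leq p^{qr_k}\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{decompletion}}
We argue by induction on $n$. If $n=1$, then $V$ contains a vector of norm $1$, because $|K^{\times}|=\bR_{>0}$. So we may take $N'=N$.

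Let $n\geq2$ and write $V=W\oplus Ke$. Put $\lambda=r_{m-k+1}+(n-1)r_k$, and choose $\epsilon>0$ so small that
\[
  b':=b-\lambda-2\epsilon>(n-2)r_{m-k+1}+\binom{n-1}2r_k.
\]
By induction, there is an invariant norm $N'_W$ on $W_C$, split over $K_k$, such that $N'_W\leq N\leq p^{b'}N'_W$ on $W_C$.

Scale $e$ by an element of $K^\times$ so that $\inf_{w\in W_C}N(e+w)=1$. Choose $w_0\in W_C$ such that $x=e+w_0$ satisfies $N(x)\leq p^{\epsilon}$. For $\sigma\in G_K$, we have $\sigma x-x=\sigma w_0-w_0\in W_C$ and
\begin{equation}\label{Equ-cocycle}
  N'_W(\sigma w_0-w_0)\leq N(\sigma x-x)\leq p^{\epsilon}.
\end{equation}
Define
\[
  N'(w+ax)=\max(p^{-\lambda-2\epsilon}N'_W(w),|a|)\qquad(w\in W_C,\ a\in C).
\]
By (\ref{Equ-cocycle}), no $\sigma\in G_K$ increases $N'$. So $N'$ is invariant.

By (\ref{Equ-cocycle}) and Lemma \ref{almost invariant}, there is a $w_1\in W_{K_k}$ with $N'_W(w_0-w_1)\leq p^{\lambda+2\epsilon}$. So the formula for $N'$ remains valid when $x$ is replaced by $e+w_1\in V_{K_k}$. As $|K^{\times}|=\bR_{>0}$, this shows that $N'$ is split over $K_k$.

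It remains to compare the two norms. Let $y=w+ax$. On the one hand,
\[
  N(y)\leq\max(p^{b'}N'_W(w),p^{\epsilon}|a|)\leq p^bN'(y).
\]
On the other hand, $|a|\leq N(y)$ by the normalisation of $e$. Hence
\[
  N'_W(w)\leq N(y-ax)\leq p^{\epsilon}N(y),
\]
and so $N'(y)\leq N(y)$. \qed

\section{The Ax-Sen-Tate theorem for norms}\label{Sec 5}

\subsection{Statement and preliminaries}
In this section, $K$ is an arbitrary complete non-archimedean extension of $\bQ_p$. Let $N$ be a norm on $V_C$ and let $\varphi$ be a non-zero $K$-linear form on $V$. For a field $F$ between $K$ and $C$, put
\[
  \mu_F(N,\varphi)=\inf\{N(x)\mid x\in V_F,\ \varphi(x)=1\}.
\]
This is the largest number $\mu$ such that $\mu|\varphi|\leq N$ on $V_F$, and it is positive.

\begin{thm}\label{AST for norms}
  Let $V$ have dimension $n\geq2$, let $N$ be an invariant norm on $V_C$, and let $c(n)$ be as in (\ref{Equ-constant}).
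  \begin{enumerate}
    \item For every non-zero $\varphi\in V^{\vee}$, we have $\mu_K(N,\varphi)\leq p^{c(n)}\mu_C(N,\varphi)$.
    \item We have $N\leq N_K\leq p^{c(n)}N$.
  \end{enumerate}
\end{thm}

From now on, put $\ell=\lceil\log_pn\rceil$, $k=2\ell+1$ and $m=3\ell+1$. We begin with the case to which the previous two sections apply.

\begin{lem}\label{Kummer case}
  Suppose that $K$ is of Kummer type and contains $\zeta_{p^m}$. Then for $N$ and $\varphi$ as in the theorem,
  \[
    \mu_K(N,\varphi)\leq p^{c(n)-3\ell}\mu_C(N,\varphi).
  \]
\end{lem}
\begin{proof}
  Since $n\leq p^{\ell}$, we have $(n-1)r_{m-k+1}<1$ and $\binom n2r_k<\frac12$. So Theorem \ref{decompletion} gives a norm $N'$, split over $K_k$, with $N'\leq N\leq p^2N'$. If $(e_i)$ is an orthonormal basis for $N'$ in $V_{K_k}$, then $\mu_{K_k}(N',\varphi)$ and $\mu_C(N',\varphi)$ are both equal to $(\max_i|\varphi(e_i)|)^{-1}$. Hence
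  \[
    \mu_{K_k}(N,\varphi)\leq p^2\mu_C(N,\varphi).
  \]
  Let $1\leq j\leq k$. The normalised trace $E_j$ commutes with $\varphi$ and fixes $1$. So it preserves the condition $\varphi(x)=1$, and Corollary \ref{one layer} gives
  \[
    \mu_{K_{j-1}}(N,\varphi)\leq p^{r_jh_j(n)}\mu_{K_j}(N,\varphi).
  \]
  Multiply these inequalities. By Lemma \ref{numerics}, the total exponent is at most
  \[
    2+(2\ell\ln\ell+2\ell+2)=c(n)-3\ell.\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem \ref{AST for norms}}
\begin{enumerate}
  \item The degree of $F=K(\zeta_{p^m})$ over $K$ divides $(p-1)p^{3\ell}$. Averaging a vector of $V_F$ over $\Gal(F/K)$, we get
  \[
    \mu_K(N,\varphi)\leq p^{3\ell}\mu_F(N,\varphi).
  \]
  So it suffices to prove the inequality of Lemma \ref{Kummer case} for every $K$ containing $\zeta_{p^m}$.

  By Lemma \ref{bases} (2), we may assume that $N=\max_i|\psi_i|$, where $L/K$ is a finite Galois extension and $\{\psi_1,\dots,\psi_J\}$ is a $\Gal(L/K)$-stable set of $K$-linear maps $V\to L$. Apply Proposition \ref{base change} with $\mu=\mu_K(N,\varphi)$. We get a field $K'$ of Kummer type, which contains $\zeta_{p^m}$. Let $C'$ be its completed algebraic closure, and extend the embedding of $L$ to an isometric embedding $C\to C'$.

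  The $\psi_i$ span the dual of $V_C$, hence also the dual of $V_{C'}$, and they are permuted by $G_{K'}$. So $\widetilde N=\max_i|\psi_i|$ is a $G_{K'}$-invariant norm on $V_{C'}$ extending $N$. By the choice of $K'$ and Lemma \ref{Kummer case},
  \[
    \mu_K(N,\varphi)\leq\mu_{K'}(\widetilde N,\varphi)\leq p^{c(n)-3\ell}\mu_{C'}(\widetilde N,\varphi)\leq p^{c(n)-3\ell}\mu_C(N,\varphi).
  \]

  \item The ultrametric inequality gives $N\leq N_K$. For $\eta<1$, choose an $\eta$-orthogonal basis $(e_i)$ of $V$ and let $(\varphi_i)$ be the dual basis. Then $\mu_K(N,\varphi_i)\geq\eta N(e_i)$. For $x=\sum_ic_ie_i\in V_C$ and every $i$, item (1) gives
  \[
    N(x)\geq|c_i|\,\mu_C(N,\varphi_i)\geq\eta\,p^{-c(n)}|c_i|N(e_i).
  \]
  So $N(x)\geq\eta\,p^{-c(n)}N_K(x)$. Letting $\eta$ tend to $1$ finishes the proof. \qed
\end{enumerate}

\subsection{Consequences and a lower bound}

\begin{cor}\label{consequences}
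  \begin{enumerate}
    \item Let $n\geq1$, let $\Lambda\subset C^n$ be a $G_K$-stable lattice, and let $a\in C$ satisfy $|a|>p^{c(n+1)}$. If $x+\Lambda$ is $G_K$-stable, then $x+a\Lambda$ meets $K^n$. If $a\in K$, then $a^{-1}$ kills the torsion subgroup of $\rH^1(G_K,\Lambda)$.
    \item Let $n\geq2$ and let $u_1,\dots,u_n\in\overline K$ be orthonormal over $K$. Then for all $(c_i)\in C^n$,
    \[
      \max_{\sigma\in G_K}\Big|\sum_ic_i\sigma(u_i)\Big|\geq p^{-c(n)}\max_i|c_i|.
    \]
  \end{enumerate}
\end{cor}
\begin{proof}
  \begin{enumerate}
    \item The gauge $N_0(y)=\inf\{|b|\mid b\in C,\ y\in b\Lambda\}$ is an invariant norm on $C^n$. Since $\sigma x-x\in\Lambda$ for all $\sigma$, the norm
    \[
      N(y,z)=\max(N_0(y-zx),|z|)
    \]
    on $C^n\oplus C$ is invariant as well. For $\varphi(y,z)=z$, we have $\mu_C(N,\varphi)=1$. By Theorem \ref{AST for norms} (1), there is a $y\in K^n$ with $N_0(y-x)<|a|$. Thus $y\in x+a\Lambda$.

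    A torsion class in $\rH^1(G_K,\Lambda)$ is represented by a cocycle $\sigma\mapsto\sigma x-x$ with $x\in C^n$. If $a\in K$ and $y$ is as above, then $a^{-1}$ times this cocycle is the coboundary of $a^{-1}(x-y)\in\Lambda$.

    \item Denote the left hand side by $N(c_1,\dots,c_n)$. The $u_i$ are linearly independent over $K$, so the matrix $(\sigma(u_i))_{\sigma,i}$ has rank $n$ and $N$ is a norm. It is invariant, and its restriction to $K^n$ is the maximum norm. So $\mu_K(N,\varphi)=1$ for each coordinate function $\varphi$, and Theorem \ref{AST for norms} (1) applies.\qedhere
  \end{enumerate}
\end{proof}

\begin{exam}\label{lower bound}
  Let $K=\bQ_p$ and $n=p^a$. Choose $u$ with $u^n=p$, and consider the invariant norm
  \[
    N(c_0,\dots,c_{n-1})=\max_{\xi^n=1}\Big|\sum_{i=0}^{n-1}c_i\xi^iu^i\Big|
  \]
  on $C^n$. The elements $1,u,\dots,u^{n-1}$ are orthogonal over $\bQ_p$. So the form $\varphi=c_0$ satisfies $\mu_K(N,\varphi)=1$, and $|\varphi|\leq N_K$ on $C^n$. The vector $x=(u^{-i})_{0\leq i<n}$ has $\varphi(x)=1$ and $N(x)=|n|=p^{-a}$. Hence the exponent in either part of Theorem \ref{AST for norms} must be at least $a$. Taking an orthogonal sum with a maximum norm gives the lower bound $\lfloor\log_pn\rfloor$ for every $n$.
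\end{exam}

\begin{rmk}\label{gap}
  The term $2\ell\ln\ell$ in $c(n)$ comes only from the sum $\sum_{j\leq\ell}r_jh_j(n)$. All other steps cost $O(\ell)$. The boxes in the proof of Proposition \ref{Dwork-Robba} may have different shapes for different $j$, and we have not been able to relate them. So we leave open whether Theorem \ref{AST for norms} holds for all $K$ with an exponent $O(\log n)$.
\end{rmk}

\section{Appendix}
We record here two elementary lemmas that were used above.

\begin{lem}\label{bases}
  \begin{enumerate}
    \item A finite dimensional normed space over a complete non-archimedean field has an $\eta$-orthogonal basis for every $\eta<1$.
    \item Let $N$ be an invariant norm on $V_C$ and let $\epsilon>0$. Then there is a finite $G_K$-stable set of $K$-linear maps $\psi_i:V\to\overline K$ such that $N\leq\max_i|\psi_i|\leq p^{\epsilon}N$ on $V_C$.
  \end{enumerate}
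\end{lem}
\begin{proof}
  Item (1) is standard (cf. \cite[\S 2.6]{BGR}). For (2), choose a $p^{-\epsilon/2}$-orthogonal basis $(e_i)$ of $V_C$. This property is stable under small perturbations and under scaling. Since $V_{\overline K}$ is dense in $V_C$ and $|\overline K^{\times}|$ is dense in $\bR_{>0}$, we may assume that $e_i\in V_{\overline K}$ and $p^{-\epsilon/2}\leq N(e_i)\leq1$. The dual basis $(\psi_i)$ then satisfies $N\leq\max_i|\psi_i|\leq p^{\epsilon}N$. Since $N$ is invariant, these inequalities persist when we add the finitely many conjugates of the $\psi_i$.
\end{proof}

\begin{lem}\label{numerics}
  For all $n\geq1$ and $j\geq1$, we have
  \[
    h_j(n)\leq\min\Big(n-1,\ \frac{p^j-1}{j}\log_pn\Big).
  \]
  If $n\geq2$ and $\ell=\lceil\log_pn\rceil$, then
  \[
    \sum_{j\geq1}r_jh_j(n)\leq2\ell\ln\ell+2\ell+2.
  \]
\end{lem}
\begin{proof}
  Let $(s_i)$ be as in Definition \ref{degree bound}. The first bound follows from $1+\sum_is_i\leq\prod_i(1+s_i)$. By concavity of the logarithm on $[1,p^j]$, we have $\log_p(1+s_i)\geq\frac{js_i}{p^j-1}$. Summing over $i$ gives the second bound.

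  Note that $r_j(p^j-1)\leq\frac p{p-1}\leq2$. Using the second bound for $j\leq\ell$ and the first one for $j>\ell$, we obtain
  \[
    \sum_{j\geq1}r_jh_j(n)\leq2\ell\sum_{j=1}^{\ell}\frac1j+p^{\ell}\sum_{j>\ell}r_j\leq2\ell(1+\ln\ell)+\frac{p}{(p-1)^2}.
  \]
  The last term is at most $2$.
\end{proof}

\end{document}
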